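\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\uK}{\underline{K}}
\newcommand{\Tf}{T_{\mathtt{f}}}

\title{A Short Proof of Lin's Existence Theorem for Monomorphisms from AH-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C$ be a unital AH-algebra and let $A$ be an infinite dimensional unital simple $C^*$-algebra of tracial rank zero. H.~Lin proved that every compatible pair, consisting of a strictly positive unital class $\kappa\in KL(C,A)$ and a continuous affine map $\lambda$ from $T(A)$ to the faithful tracial states of $C$, comes from a unital monomorphism $C\to A$. These pairs therefore parametrize the approximate unitary equivalence classes of unital monomorphisms. We give a short proof. For $C=C(X)$, a marriage lemma realizes $\lambda$ exactly inside a commutative AF-subalgebra of $A$. The $KL$-class is then corrected, with no change of traces, by exchanging orthogonal summands. Every map in the construction is a homomorphism, and uniqueness is invoked only for monomorphisms with equal invariants.
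\end{abstract}

\section{Introduction}

By an AH-algebra we mean an inductive limit of a sequence of algebras $PM_k(C(Y))P$, with $Y$ a finite CW complex and $P$ a projection. Let $C$ be a unital AH-algebra and $A$ an infinite dimensional unital simple $C^*$-algebra of tracial rank zero. A unital monomorphism $\phi: C\to A$ is determined up to approximate unitary equivalence by its class $[\phi]\in KL(C,A)$ and the induced map $\phi_T: T(A)\to T(C)$ (\cite{Lncd}, \cite{Lnemb}; see \ref{Uniq} below). The main theorem of Lin's paper \cite{Lnrange} says that every compatible pair $(\kappa,\lambda)$, with $\lambda$ taking faithful values, has the form
$$
(\kappa,\lambda)=([\phi],\phi_T).
$$

For $C=C(Y)$ with $Y$ a finite CW complex, and with no condition on traces, the class $\kappa$ had been realized earlier by Li \cite{Li} for certain AH targets and by Lin \cite{LnKT} in general (see \ref{CW}). That statement does not pass to limits: it is shown in \cite{Lnrange} to fail for a compact subset of the line. To reach general spaces and control the traces, \cite{Lnrange} uses, in addition to \ref{Uniq} and \ref{CW}, a uniqueness theorem for approximately multiplicative maps \cite[4.8]{Lncd}, a stable uniqueness theorem and the $K$-theory of infinite products \cite{GL}, and an approximation theorem for traces \cite[4.3]{Lnhomp}. These are combined in an induction with eight hypotheses.

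Ng and Winter \cite{NW} had treated $C(X)$ for path connected $X$ and nuclear targets, by intertwining approximately multiplicative maps. Targets of tracial rank one are treated in \cite[Section 6]{LnAH}. For $\mathcal Z$-stable targets, much more general domains are handled by lifting through the trace-kernel extension (\cite{CGSTW}, following \cite{Sch}). To our knowledge, each of these proofs needs a uniqueness theorem that tolerates errors or applies to sequence algebras.

In this note we derive Lin's theorem (\ref{Main} and \ref{Bij}) from \ref{Uniq} and \ref{CW} by an elementary argument, with none of the additional tools just listed. We do not reprove these two earlier theorems, and we use only their statements. The first is the injectivity half of \ref{Bij}.

The essential case is $C=C(X)$, where $X$ is the intersection of a decreasing sequence of polyhedra $Y_n$. The obstacle is that a map on $C(Y_{n+1})$ is not injective on $C(Y_n)$, so \ref{Uniq} cannot compare successive approximations directly. We first build a map $\psi$ with exactly the right traces, and put $\alpha=\kappa-[\psi]$. In mutually orthogonal corners $q_nAq_n$ we then find monomorphisms $\theta_n^{\pm}$ of $C(Y_n)$ which have equal traces and differ by $\alpha$ in $KL$, with $\theta_n^-$ close to $q_n\psi$. Now \ref{Uniq} does apply to
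$$
\theta_n^+\oplus\theta_{n+1}^-\qquad\text{and}\qquad\theta_n^-\oplus\theta_{n+1}^+ .
$$
It moves the correction $\alpha$ from one corner to the next at a summable cost, and the limit is the required map.

This exchange (\ref{Exch}), together with the exact realization of traces that makes it applicable (\ref{Diag}), is the contribution of this note. The polyhedral neighborhoods, the use of \ref{CW} in a small corner, and the reduction in Section 5 are taken from \cite{Lnrange}. Marriage arguments are combined with Riesz interpolation by Hu and Lin \cite{HL}. Nested projections are used to realize a trace in \cite[4.1]{Lnemb}, where the target is built to fit that trace. The plan of fixing traces first and $K$-theory afterwards also appears in \cite{Sch} and \cite{CGSTW}.

\section{Notation}

\begin{NN}
For a unital $C^*$-algebra $B$, let $T(B)$ be its space of tracial states and $\Tf(B)$ the set of faithful ones. Traces are extended to matrix algebras without normalization, and $\rho_B: K_0(B)\to\Aff(T(B))$ is given by $\rho_B([p])(\tau)=\tau(p)$. In $\Aff(T(B))$, $a<b$ means $a(\tau)<b(\tau)$ for every $\tau$. By compactness this is an open condition for the uniform norm. For a unital homomorphism $\phi$ put $\phi_T(\tau)=\tau\circ\phi$. For a unitary $u$ put $\ad u(b)=u^*bu$. Two maps $\phi,\psi$ are approximately unitarily equivalent if $\ad u_n\circ\phi\to\psi$ pointwise for some unitaries $u_n$.
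\end{NN}

\begin{NN}\label{Facts}
Throughout, $A$ is an infinite dimensional unital simple $C^*$-algebra of tracial rank zero, not necessarily separable. (Infinite dimensionality is implicit in \cite{Lnrange}: a matrix algebra contains no copy of $C([0,1])$.) We use the following standard facts; see \cite[Chapter 3]{Lnbk}, \cite{Zh} and \cite[6.9.3]{BlK}.
\begin{enumerate}
\item[(a)] $T(A)=\Tf(A)\neq\emptyset$. Every non-zero corner $pM_l(A)p$ satisfies the assumptions made on $A$, and its tracial states are the $\tau/\tau(p)$ with $\tau\in T(A)$.
\item[(b)] $A$ has real rank zero and stable rank one. So projections satisfy cancellation, and $K_0(A)$ has Riesz interpolation. If $[p]=\sum_i x_i$ with $x_i\ge0$, then $p$ is an orthogonal sum of projections with classes $x_i$.
\item[(c)] $K_0(A)_+=\{0\}\cup\{x:\rho_A(x)>0\}$, and $\rho_A$ has dense range.
\end{enumerate}
\end{NN}

\begin{NN}\label{KL}
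For an AH-algebra $C$ we identify $KL(C,A)$ with ${\rm Hom}_\Lambda(\uK(C),\uK(A))$, where $\uK$ is total $K$-theory (\cite{DL}). The functor $\uK$ is homotopy invariant, additive on orthogonal sums of homomorphisms, and continuous under inductive limits. We identify $\uK$ of a full corner with $\uK$ of the whole algebra. If homomorphisms $\phi_n$ converge pointwise to $\phi$ and $x\in\uK(C)$, then $[\phi_n](x)=[\phi](x)$ for all large $n$, because close projections are equivalent. We regard $C(X,\Z)$ as the subgroup of $K_0(C(X))$ generated by the projections of $C(X)$.
\end{NN}

\begin{df}
For a unital AH-algebra $C$, let $KL_e(C,A)^{++}$ consist of the classes $\kappa$ which send $[1_C]$ to $[1_A]$ and $K_0(C)_+\setminus\{0\}$ into $K_0(A)_+\setminus\{0\}$. Let $KLT(C,A)^{++}$ consist of the pairs $(\kappa,\lambda)$ in which $\kappa\in KL_e(C,A)^{++}$ and $\lambda: T(A)\to\Tf(C)$ is continuous, affine and \emph{compatible} with $\kappa$:
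$$
\rho_A(\kappa(x))(\tau)=\rho_C(x)(\lambda(\tau))\qquad(x\in K_0(C),\ \tau\in T(A)).
$$
\end{df}

\begin{NN}
Give $\R^N$ the maximum norm and let $t_1,\dots,t_N$ be the coordinate functions. For a compact set $Y\subset\R^N$ and homomorphisms $\phi,\psi: C(Y)\to A$, put
$$
d(\phi,\psi)=\max_j\|\phi(t_j)-\psi(t_j)\|.
$$
By the Stone--Weierstrass theorem, a $d$-Cauchy sequence of unital homomorphisms converges pointwise. If $X\subset Y$ is closed, a homomorphism on $C(X)$ is also viewed, through restriction of functions, as one on $C(Y)$. For a projection $p$, we write $\ev_x p$ for the map $f\mapsto f(x)p$.
\end{NN}

\begin{df}\label{Ddiag}
Let $X$ be a compact metric space. A unital homomorphism $\psi: C(X)\to pAp$ is \emph{diagonal} if its range lies in a commutative AF-subalgebra $C(\Omega)$ of $pAp$. Then $\psi(f)=f\circ\pi$ for a continuous map $\pi$ from the totally disconnected space $\Omega$ to $X$, and $\psi$ is injective exactly when $\pi$ is onto. We note two properties of a diagonal map $\psi$ when $X\subset\R^N$.
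\begin{enumerate}
\item[(a)] If the open $\ep$-balls about distinct points $x_1,\dots,x_m\in X$ cover $X$, then $d(\psi,\sum_i\ev_{x_i}p_i)<\ep$ for some orthogonal projections $p_i$ with sum $p$. To see this, take a clopen partition of $\Omega$ subordinate to the preimages of the balls. If $\psi$ is injective, the $i$-th set can be made to contain a preimage of $x_i$, so that every $p_i$ is non-zero.
\item[(b)] If $X$ is path connected and $x\in X$, then $[\psi]=[\ev_xp]$. Indeed, by (a), $\psi$ is a limit of maps homotopic to $\ev_xp$.
\end{enumerate}
\end{df}

\section{Approximate unitary equivalence}

The first of the two quoted results is the uniqueness theorem.

\begin{thm}[{\cite[Theorem 3.6]{Lnemb}; see also \cite[Theorem 3.4]{Lncd}}]\label{Uniq}
Two unital monomorphisms $\phi,\psi$ from a unital AH-algebra $C$ to $A$ are approximately unitarily equivalent if and only if $[\phi]=[\psi]$ in $KL(C,A)$ and $\phi_T=\psi_T$.
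\end{thm}

\begin{df}
Let $\alpha\in KL(C(Y),A)$ and let $q\in A$ be a projection. An \emph{$\alpha$-pair in $qAq$} consists of two unital monomorphisms $\theta^+,\theta^-: C(Y)\to qAq$ such that
$$
[\theta^+]-[\theta^-]=\alpha\qquad\text{and}\qquad\tau\circ\theta^+=\tau\circ\theta^-\quad(\tau\in T(A)).
$$
\end{df}

\begin{lem}\label{Exch}
Let $Y_1\supset Y_2\supset\cdots$ be compact subsets of $\R^N$ with intersection $X$. Let $\alpha\in KL(C(X),A)$, and let $\alpha_n\in KL(C(Y_n),A)$ be its composition with the restriction map. Let $\psi: C(X)\to A$ be a unital homomorphism, and let $q_1,q_2,\dots\in A$ be mutually orthogonal projections commuting with its range. Suppose that for each $n$ there is an $\alpha_n$-pair $\theta_n^\pm$ in $q_nAq_n$ with
$$
d(\theta_n^-,q_n\psi)<2^{-n}.
$$
Then there is a unital homomorphism $\phi: C(X)\to A$ with $[\phi]=[\psi]+\alpha$ and $\phi_T=\psi_T$.
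\end{lem}

\begin{proof}
Define unital monomorphisms from $C(Y_n)$ to $A$ by
\begin{align*}
\phi_n^\pm&=\theta_n^\pm+(1-q_n)\psi,\\
\xi_n&=\theta_n^++\theta_{n+1}^-+(1-q_n-q_{n+1})\psi,\\
\eta_n&=\theta_n^-+\theta_{n+1}^++(1-q_n-q_{n+1})\psi.
\end{align*}
They are injective because $\theta_n^\pm$ are. The maps $\xi_n$ and $\eta_n$ have the same traces, and $[\xi_n]-[\eta_n]=\alpha_n-\alpha_n=0$. By \ref{Uniq} they are approximately unitarily equivalent. Since $d(\phi_n^+,\xi_n)<2^{-n-1}$ and $d(\eta_n,\phi_{n+1}^+)<2^{-n}$, we can choose unitaries $u_n\in A$ successively so that
$$
d(\ad u_n\circ\phi_n^+,\ \ad u_{n+1}\circ\phi_{n+1}^+)<2^{1-n}.
$$
Thus $\ad u_n\circ\phi_n^+(f)$ converges for every $m$ and every $f\in C(Y_m)$. The limit has norm at most $\lim_n\|f|_{Y_n}\|=\|f|_X\|$, so it defines a unital homomorphism $\phi: C(X)\to A$, independent of $m$.

On $C(Y_m)$ we now have $\ad u_n\circ\phi_n^+\to\phi$ and $\phi_n^-\to\psi$. For $n\ge m$, the maps $\ad u_n\circ\phi_n^+$ and $\phi_n^-$ have the same traces, and their classes differ by $\alpha_m$. By \ref{KL}, the same holds for $\phi$ and $\psi$ on $C(Y_m)$. The lemma follows, since $C(X)=\varinjlim C(Y_m)$.
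\end{proof}

\section{Monomorphisms from $C(X)$}

The second quoted result makes no assertion about traces.

\begin{thm}[{\cite[Theorem 4.7]{LnKT}}]\label{CW}
If $Y$ is a connected finite CW complex, every element of $KL_e(C(Y),A)^{++}$ is the class of a unital homomorphism $C(Y)\to A$.
\end{thm}

In \cite{LnKT} the target is a separable unital simple algebra with real rank zero, stable rank one and weakly unperforated $K_0$, and the class lies in $KK$, which equals $KL$ here. The non-separable case follows in the usual way (cf.\ \cite[II.8.5]{BlO}). Adjoining countably many elements at a time, one obtains a separable, infinite dimensional, unital simple subalgebra $B\subset A$ of real rank zero and stable rank one such that $\uK(B)\to\uK(A)$ is injective, is an order embedding on $K_0$, and has the countable range of the given class in its image. The class then comes from $KL_e(C(Y),B)^{++}$.

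Next is a form of Hall's marriage theorem for ordered groups (cf.\ \cite{HL}), whose proof we include. For a finite family $(a_i)$ and a set $F$ of indices, we write $a_F=\sum_{i\in F}a_i$.

\begin{lem}\label{Hall}
Let $G$ be an ordered abelian group with Riesz interpolation. Let $(a_i)_{i\in I}$ and $(b_j)_{j\in J}$ be finite families in $G_+$ with the same sum $u$, and let $R\subset I\times J$. Suppose that $a_F+b_E\le u$ whenever $F\times E$ misses $R$. Then there are $c_{ij}\in G_+$, zero for $(i,j)\notin R$, with $\sum_jc_{ij}=a_i$ and $\sum_ic_{ij}=b_j$.
\end{lem}

\begin{proof}
Put $s(F,E)=u-a_F-b_E$ and use induction on $|R|$. If $R$ is empty, then $-u=s(I,J)\ge0$ and all the elements are zero. Otherwise fix $(i,j)\in R$ and let $R'=R\setminus\{(i,j)\}$. Call a pair $(F,E)$ whose rectangle misses $R'$ \emph{inner} if $i\in F$ and $j\in E$, and \emph{outer} if $i\notin F$ and $j\notin E$. If $(F,E)$ is inner and $(F',E')$ is outer, then
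$$
s(F,E)+s(F',E')=s(F\cup F',E\cap E')+s(F\cap F',E\cup E')\ge0,
$$
as both rectangles on the right miss $R$. Also $s\ge0$ on outer pairs. Interpolation gives $c\ge0$ with $c\ge-s$ on all inner pairs and $c\le s$ on all outer pairs. The outer pairs $(I\setminus\{i\},\emptyset)$ and $(\emptyset,J\setminus\{j\})$ show that $c\le a_i$ and $c\le b_j$.

Subtract $c$ from $a_i$, $b_j$ and $u$. This raises $s$ by $c$ on inner pairs and lowers it by $c$ on outer pairs. Any other rectangle missing $R'$ misses $R$, and there $s$ is unchanged. So the new families satisfy the hypothesis for $R'$. Apply the induction hypothesis and set $c_{ij}=c$.
\end{proof}

\begin{lem}\label{Diag}
Let $X$ be a compact metric space and let $\lambda: T(A)\to\Tf(C(X))$ be continuous and affine. Write $\gamma(f)(\tau)=\lambda(\tau)(f)$. Let $\kappa_0: C(X,\Z)\to K_0(A)$ be additive, with $\kappa_0(1)=[1_A]$ and $\rho_A\circ\kappa_0=\gamma$ on $C(X,\Z)$. Then there is a diagonal unital monomorphism $\psi: C(X)\to A$ such that
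$$
\psi_T=\lambda\qquad\text{and}\qquad[\psi]|_{C(X,\Z)}=\kappa_0.
$$
In particular, if $X$ is connected, every such $\lambda$ is induced by a diagonal unital monomorphism.
\end{lem}

\begin{proof}
For each $n$, take a finite partition of unity $(g_i)_{i\in I_n}$ on $X$ consisting of non-zero functions whose supports have diameter less than $2^{-n}$. Pick $z_i\in X$ with $g_i(z_i)>0$. The index sets $I_n$ are taken disjoint. We claim that there are $y_i\in K_0(A)_+$ such that
\begin{align}
&\textstyle\sum_{i\in I_n}\|\rho_A(y_i)-\gamma(g_i)\|<2^{-n},\label{e1}\\
&y_E=\kappa_0(g_E)\quad\text{if $E\subset I_n$ and $g_E$ is a projection},\label{e2}\\
&\rho_A(y_E)\le\gamma(g_E^{1/2})\quad\text{for every $E\subset I_n$}.\label{e3}
\end{align}
Join $i,i'\in I_n$ by an edge when $g_ig_{i'}\ne0$. Then $g_E$ is a projection exactly when $E$ is a union of components of this graph. In each component $E$, use \ref{Facts}(c) to choose all but one of the $y_i$ with $\rho_A(y_i)$ close to $\gamma(g_i)$, and define the last by $y_E=\kappa_0(g_E)$. Since $\rho_A\circ\kappa_0=\gamma$, the last $\rho_A(y_i)$ is close to $\gamma(g_i)$ as well. This gives (\ref{e2}), and also (\ref{e3}) when $g_E$ is a projection. By faithfulness, $\gamma(g_E)<\gamma(g_E^{1/2})$ for all other $E$, and $\gamma(g_i)>0$ for all $i$. Sufficiently close choices therefore satisfy the claim.

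By (\ref{e2}), $y_{I_n}=[1_A]$. Moreover,
\begin{equation}\label{e4}
y_F+y_E\le[1_A]\quad\text{if $F\subset I_n$, $E\subset I_{n+1}$ and $g_Fg_E=0$}.
\end{equation}
Indeed, $h=g_F^{1/2}+g_E^{1/2}\le1$. If $h\ne1$, then $\rho_A(y_F+y_E)\le\gamma(h)<1$, and \ref{Facts}(c) applies. If $h=1$, then $g_F$ and $g_E$ are complementary projections, and (\ref{e2}) gives equality.

We now construct finite dimensional commutative subalgebras $D_1\subset D_2\subset\cdots$ of $A$, and projections $P_i\in D_n$ $(i\in I_n)$ with sum $1_A$ and classes $y_i$, such that
\begin{equation}\label{e5}
P_iP_j=0\quad\text{if $i\in I_n$, $j\in I_{n+1}$ and $g_ig_j=0$}.
\end{equation}
For $n=1$, use \ref{Facts}(b). Given $D_n$, relate a minimal projection $p\le P_i$ of $D_n$ to $j\in I_{n+1}$ when $g_ig_j\neq0$. By (\ref{e4}), Lemma \ref{Hall} applies to the families $([p])_p$ and $(y_j)_j$ and yields elements $c_{pj}$. Split each $p$ into orthogonal projections $e_{pj}$ of classes $c_{pj}$. Let $D_{n+1}$ be their span and put $P_j=\sum_pe_{pj}$.

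Set $\psi_n=\sum_{i\in I_n}\ev_{z_i}P_i$. By (\ref{e5}), $\|\psi_n(f)-\psi_{n+1}(f)\|\le2^{1-n}$ for every $1$-Lipschitz function $f$. Hence $\psi_n$ converges pointwise to a unital homomorphism $\psi$ with range in the commutative AF-algebra $\overline{\bigcup_nD_n}$. By (\ref{e1}),
$$
\tau(\psi(f))=\lim_n\lambda(\tau)\Big(\sum_{i\in I_n}f(z_i)g_i\Big)=\lambda(\tau)(f).
$$
In particular $\psi$ is injective. Finally, let $S\subset X$ be clopen. For large $n$ we have $\chi_S=g_E$ with $E=\{i\in I_n: z_i\in S\}$, so $[\psi_n(\chi_S)]=y_E=\kappa_0(\chi_S)$. Thus $[\psi(\chi_S)]=\kappa_0(\chi_S)$.
\end{proof}

\begin{lem}\label{Pair}
Let $Y\subset\R^N$ be a finite polyhedron and $X\subset Y$ a closed set with ${\rm dist}(y,X)<\ep$ for all $y\in Y$. Suppose that $\alpha\in KL(C(Y),A)$ vanishes on $C(Y,\Z)$ and maps $K_0(C(Y))$ into $\ker\rho_A$. Then, for every diagonal unital monomorphism $\sigma: C(X)\to qAq$, there is an $\alpha$-pair $\theta^\pm$ in $qAq$ with $d(\theta^-,\sigma)<2\ep$.
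\end{lem}

\begin{proof}
We first show that every non-zero corner $eAe$ contains an $\alpha$-pair $\beta^\pm$ with $\beta^-$ diagonal. Splitting $e$ into one non-zero projection for each component of $Y$, we may assume for this purpose that $Y$ is connected. Fix $y\in Y$ and write $e=a+b$ with $a,b$ non-zero projections. The class $\alpha+[\ev_ya]$ sends $[1]$ to $[a]$, and it sends a projection of rank $k>0$ to an element whose image under $\rho_A$ is $k\rho_A([a])>0$. By \ref{CW} it is the class of a unital homomorphism $C(Y)\to aAa$. Add to this a diagonal unital monomorphism $C(Y)\to bAb$, which exists by \ref{Diag} with a constant $\lambda$. The sum is a unital monomorphism $\beta^+: C(Y)\to eAe$, of class $\alpha+[\ev_ye]$ by \ref{Ddiag}(b). By \ref{Diag} again, there is a diagonal unital monomorphism $\beta^-: C(Y)\to eAe$ with the same traces as $\beta^+$. Its class is $[\ev_ye]$, so $\beta^\pm$ is an $\alpha$-pair.

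Now choose distinct $x_1,\dots,x_m\in X$ whose open $\ep$-balls cover $Y$. By \ref{Ddiag}(a), there are non-zero projections $p_i$ with sum $q$ such that $d(\sigma,\sum_i\ev_{x_i}p_i)<\ep$. By \ref{Facts}, there is a non-zero projection $e\in A$ with $[e]\le[p_i]$ for all $i$. Take $\beta^\pm$ in $eAe$ as above, and projections $e_i$ with sum $e$ such that $d(\beta^-,\sum_i\ev_{x_i}e_i)<\ep$. Since $[e_i]\le[p_i]$, we can conjugate $\beta^\pm$ and the $e_i$ by a single unitary to arrange that $e_i\le p_i$ for all $i$. Then
$$
\theta^\pm=\beta^\pm+\sum_i\ev_{x_i}(p_i-e_i)
$$
is an $\alpha$-pair in $qAq$, and $d(\theta^-,\sum_i\ev_{x_i}p_i)<\ep$. Hence $d(\theta^-,\sigma)<2\ep$.
\end{proof}

\begin{thm}\label{CX}
Let $X$ be a closed subset of a finite CW complex. For every $(\kappa,\lambda)\in KLT(C(X),A)^{++}$ there is a unital monomorphism $\phi: C(X)\to A$ with $[\phi]=\kappa$ and $\phi_T=\lambda$.
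\end{thm}

\begin{proof}
We may assume that $X\subset\R^N$. Apply \ref{Diag} to the space $X\times[0,1]$, the products of the measures $\lambda(\tau)$ with Lebesgue measure, and the restriction of $\kappa$ to $C(X,\Z)=C(X\times[0,1],\Z)$. The resulting map is given by a commutative AF-algebra $C(\Omega)\subset A$ and a continuous surjection
$$
(\pi,s):\Omega\to X\times[0,1].
$$
Define $\psi: C(X)\to A$ by $\psi(f)=f\circ\pi$, and put $\alpha=\kappa-[\psi]$. Then $\psi_T=\lambda$, and $\alpha$ vanishes on $C(X,\Z)$. Both $\kappa$ and $[\psi]$ are compatible with $\lambda$, so $\alpha$ maps $K_0(C(X))$ into $\ker\rho_A$.

Take disjoint open intervals $J_n\subset[0,1]$ and points $s_n\in J_n$. Choose clopen sets $\Omega_n$ with $s^{-1}(s_n)\subset\Omega_n\subset s^{-1}(J_n)$. They are disjoint, and $\pi(\Omega_n)=X$. So the projections $q_n=\chi_{\Omega_n}$ are mutually orthogonal and commute with the range of $\psi$, and each $q_n\psi: C(X)\to q_nAq_n$ is a diagonal unital monomorphism.

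Let $Y_n$ be the union of the closed dyadic cubes of side $2^{-n-2}$ that meet $X$. These polyhedra decrease to $X$. Let $\alpha_n$ be as in \ref{Exch}. Lemma \ref{Pair}, with $\ep=2^{-n-1}$, gives an $\alpha_n$-pair $\theta_n^\pm$ in $q_nAq_n$ with $d(\theta_n^-,q_n\psi)<2^{-n}$. By \ref{Exch}, there is a unital homomorphism $\phi$ with $[\phi]=[\psi]+\alpha=\kappa$ and $\phi_T=\lambda$. It is injective because the traces $\lambda(\tau)$ are faithful.
\end{proof}

\section{AH-algebras}

The passage from $C(X)$ to AH-algebras is routine and follows \cite{Lnrange}.

\begin{lem}\label{Hom}
The conclusion of \ref{CX} holds with $C(X)$ replaced by $C=PM_k(C(X))P$, for any non-zero projection $P\in M_k(C(X))$.
\end{lem}

\begin{proof}
Replacing $X$ by the support of $P$, we may assume that $P$ is full, so that $\uK(C)=\uK(C(X))$. Let $(\kappa,\lambda)\in KLT(C,A)^{++}$. The formula $\nu_\tau(f)=\lambda(\tau)(fP/\rank P)$ defines a finite measure of full support on $X$, and
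$$
\lambda(\tau)(c)=\int{\rm Tr}(c)\,d\nu_\tau,\qquad
\rho_A(\kappa(x))(\tau)=\int\rank(x)\,d\nu_\tau
$$
for $c\in C$ and $x\in K_0(C(X))$. By \ref{Facts}(c), $\kappa([1_{C(X)}])=[r]$ for a non-zero projection $r$ in some $M_l(A)$. Put $B=rM_l(A)r$. The map $\tau/\tau(r)\mapsto\nu_\tau/\tau(r)$ from $T(B)$ to $\Tf(C(X))$ is continuous and compatible with $\kappa$. It is affine, since $\tau\mapsto\nu_\tau$ extends to an additive and positively homogeneous map on the cone of positive traces.

By \ref{CX}, there is a unital monomorphism $h: C(X)\to B$ with $[h]=\kappa$ and $\tau\circ h=\nu_\tau$ for all $\tau\in T(A)$. The restriction of $h\otimes{\rm id}_{M_k}$ to $C$ is a monomorphism into $M_{kl}(A)$ which induces $\kappa$ and $\lambda$. It sends $P$ to a projection of class $[1_A]$. By cancellation, conjugation by a partial isometry turns it into a unital map to $A$.
\end{proof}

\begin{thm}[Lin \cite{Lnrange}]\label{Main}
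Let $C$ be a unital AH-algebra and $A$ an infinite dimensional unital simple $C^*$-algebra of tracial rank zero. Let $\kappa\in KL_e(C,A)^{++}$, and let $\lambda: T(A)\to\Tf(C)$ be a continuous affine map compatible with $\kappa$. Then some unital monomorphism $\phi: C\to A$ satisfies
$$
[\phi]=\kappa\qquad\text{and}\qquad\tau\circ\phi=\lambda(\tau)\quad(\tau\in T(A)).
$$
\end{thm}

\begin{proof}
Taking the images of the building blocks, write $C$ as the closure of an increasing union of subalgebras $C_n$ which contain $1_C$ and have the form in \ref{Hom}. Each $C_n$ is itself an AH-algebra, and $(\kappa,\lambda)$ restricts to an element of $KLT(C_n,A)^{++}$. By \ref{Hom}, this restriction is induced by a unital monomorphism $\phi_n: C_n\to A$.

Choose increasing finite sets ${\cal F}_n\subset C_n$ whose union contains a dense subset of every $C_m$. By \ref{Uniq}, $\phi_{n+1}|_{C_n}$ is approximately unitarily equivalent to $\phi_n$. After conjugating $\phi_2,\phi_3,\dots$ in turn, we have
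$$
\|\phi_{n+1}(c)-\phi_n(c)\|<2^{-n}\qquad(c\in{\cal F}_n).
$$
So $(\phi_n)$ converges pointwise on each $C_m$, and the limit extends to an isometric unital homomorphism $\phi: C\to A$. By \ref{KL}, it induces $\kappa$ and $\lambda$ on each $C_m$, and hence on $C$.
\end{proof}

The theorem applies in particular to $C(X)$ for every compact metric space $X$. We end with the resulting classification. Write ${\rm Mon}^e_{au}(C,A)$ for the set of unital monomorphisms $C\to A$ modulo approximate unitary equivalence.

\begin{thm}[Lin \cite{Lnrange}]\label{Bij}
For $C$ and $A$ as in \ref{Main}, the assignment $\phi\mapsto([\phi],\phi_T)$ induces a bijection
$$
\Lambda:{\rm Mon}^e_{au}(C,A)\to KLT(C,A)^{++}.
$$
\end{thm}

\begin{proof}
The tracial states of $A$ are faithful, so the invariant of a unital monomorphism lies in $KLT(C,A)^{++}$. The map $\Lambda$ is well defined and injective by \ref{Uniq}, and surjective by \ref{Main}.
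\end{proof}

\begin{thebibliography}{99}

\bibitem{BlK} B. Blackadar, {\em $K$-theory for Operator Algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{BlO} B. Blackadar, {\em Operator Algebras}, Springer, 2006.

\bibitem{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, {\em Classifying $^*$-homomorphisms I: Unital simple nuclear $C^*$-algebras}, arXiv:2307.06480.

\bibitem{DL} M. Dadarlat and T. Loring, {\em A universal multicoefficient theorem for the Kasparov groups}, Duke Math. J. {\bf 84} (1996), 355--377.

\bibitem{GL} G. Gong and H. Lin, {\em Almost multiplicative morphisms and $K$-theory}, Internat. J. Math. {\bf 11} (2000), 983--1000.

\bibitem{HL} S. Hu and H. Lin, {\em Distance between unitary orbits of normal elements in simple $C^*$-algebras of real rank zero}, arXiv:1403.0927.

\bibitem{Li} L. Li, {\em $C^*$-algebra homomorphisms and $KK$-theory}, $K$-Theory {\bf 18} (1999), 161--172.

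\bibitem{Lnbk} H. Lin, {\em An Introduction to the Classification of Amenable $C^*$-algebras}, World Scientific, 2001.

\bibitem{LnKT} H. Lin, {\em Embedding an AH-algebra into a simple $C^*$-algebra with prescribed $KK$-data}, $K$-Theory {\bf 24} (2001), 135--156.

\bibitem{Lncd} H. Lin, {\em Classification of homomorphisms and dynamical systems}, Trans. Amer. Math. Soc. {\bf 359} (2007), 859--895.

\bibitem{Lnemb} H. Lin, {\em AF-embedding of crossed products of AH-algebras by $\Z$ and asymptotic AF-embedding}, Indiana Univ. Math. J. {\bf 57} (2008); arXiv:math/0612529.

\bibitem{Lnhomp} H. Lin, {\em Approximate homotopy of homomorphisms from $C(X)$ into a simple $C^*$-algebra}, arXiv:math/0612125.

\bibitem{Lnrange} H. Lin, {\em The range of approximate unitary equivalence classes of homomorphisms from AH-algebras}, arXiv:0801.3858.

\bibitem{LnAH} H. Lin, {\em Homomorphisms from AH-algebras}, arXiv:1102.4631.

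\bibitem{NW} P. W. Ng and W. Winter, {\em Commutative $C^*$-subalgebras of simple stably finite $C^*$-algebras with real rank zero}, arXiv:math/0701035.

\bibitem{Sch} C. Schafhauser, {\em Subalgebras of simple AF-algebras}, Ann. of Math. {\bf 192} (2020), 309--352.

\bibitem{Zh} S. Zhang, {\em A Riesz decomposition property and ideal structure of multiplier algebras}, J. Operator Theory {\bf 24} (1990), 209--225.

\end{thebibliography}

\end{document}
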